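\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Submanifolds with Prescribed Normal Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normal curvature of a free immersion of an $n$-manifold in $\R^q$ can be increased by any positive quartic form, through a $\C^1$-small isometric deformation of class $\C^2$, if and only if $q\geq(n+1)(n+2)/2$. This settles a question of Gromov for Euclidean targets. The construction is parametric and relative, and yields the $h$-principle for free submanifolds of constant normal curvature. We also obtain $\C^\infty$ solutions in dimension $n^4/24+O(n^3)$, which is optimal to leading order, and extend this result to all higher curvatures. In particular, every closed Riemannian manifold has a smooth isometric embedding whose geodesics share the same constant Frenet curvatures, up to any given order.
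\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Nash and Kuiper \cite{nash1954,kuiper}, one normal direction is enough to increase the metric of a Euclidean submanifold at will. Curves in $\R^3$ are just as flexible one derivative higher. Their curvature can be increased at will \cite{wasem,gr2025}, and Ghomi and Raffaelli \cite{gr} proved a parametric relative $h$-principle for those of constant curvature. Here we establish the corresponding results for manifolds of every dimension, and find the exact codimension in which they begin to hold.

Let $M$ be a connected smooth $n$-manifold without boundary. A $\C^2$ immersion $f\colon M\to\R^q$ has an induced metric $g(f)$ and a second fundamental form $A(f)$. Its \emph{curvature} is the quartic form
$$
\Phi(f)(v):=|A(f)(v,v)|^2.
$$
For a unit vector $v$, this is the squared curvature in $\R^q$ of a geodesic tangent to $v$. We say that $f$ has \emph{constant curvature} $\kappa$ if $\Phi(f)=\kappa^2g(f)^2$. The map $f$ is \emph{$l$-free} if at each point its partial derivatives of orders $1,\dots,l$ are linearly independent. Their span, the $l$th \emph{osculating space}, then has dimension $d_l:=\binom{n+l}{l}-1$. \emph{Free} means $2$-free, which requires $q\geq d_2=n(n+3)/2$. For a curve it means nonvanishing curvature. Let $\Free^m(M,\R^q)$ be the space of free $\C^m$ immersions.

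A form of degree $2k$ on $M$ is \emph{positive} if at each point it lies in the interior of the convex cone generated by the powers $\xi^{2k}$ of covectors. For instance, the $k$th power of a metric is positive, since it is a multiple of the average of $\xi^{2k}$ over the unit sphere.

\begin{thm}\label{thm:main}
Let $q\geq(n+1)(n+2)/2$, $f\in\Free^\infty(M,\R^q)$, and $\Phi$ be a continuous quartic form on $M$ such that $\Phi-\Phi(f)$ is positive. Then for any continuous $\epsilon\colon M\to(0,\infty)$ there exists $\tilde f\in\Free^2(M,\R^q)$ with
$$
g(\tilde f)=g(f),\qquad \Phi(\tilde f)=\Phi,\qquad |\tilde f-f|+|d\tilde f-df|\leq\epsilon .
$$
\end{thm}

Gromov \cite[3.1.5(A)]{gromov:PDR} proved this for $q\geq(n+2)(n+5)/2$, in any Riemannian target. He later suggested that for $n\geq2$ no restriction on $q$ might be needed \cite[\S2.D, footnote to the $C^2$-Curvature Theorem]{gromov:controlled}. Theorem \ref{thm:main} confirms this in $\R^q$ for every $q$ except the critical one, $q=n(n+3)/2$. In that dimension the opposite is true:

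\begin{thm}\label{thm:rigid}
Let $q=n(n+3)/2$. If $f$, $\tilde f\in\Free^2(M,\R^q)$ have the same metric and the same curvature, then they differ by an isometry of $\R^q$. Consequently, in this dimension the conclusion of Theorem \ref{thm:main} fails for every $f$ and every $\Phi$ with $\Phi-\Phi(f)$ positive.
\end{thm}

For smooth maps this uniqueness belongs to the classical theory of higher fundamental forms \cite{allendoerfer}. The point is that it persists in class $\C^2$, where the flexibility of Theorem \ref{thm:main} occurs. The positivity assumption in Theorem \ref{thm:main} is also sharp, up to taking the closure of the cone (Note \ref{note:positive}). The two theorems together give:

\begin{cor}\label{cor:flat}
Let $n\geq2$ and $\kappa>0$. The open unit ball of $\R^n$ has an isometric $\C^2$ immersion in $\R^q$ with constant curvature $\kappa$ if and only if $q\geq(n+1)(n+2)/2$.
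\end{cor}

Theorem \ref{thm:main} has a parametric and relative version, in which the given maps need only be $\C^2$. Here $|\cdot|_m$ is the $\C^m$-norm.

\begin{thm}\label{thm:param}
Let $M$ be closed, $q\geq(n+1)(n+2)/2$, $P$ be a finite polyhedron, and $Z\subset P$ be a closed set. Let $f_p\in\Free^2(M,\R^q)$, $p\in P$, be a continuous family such that, on $P\setminus Z$, the metrics $g(f_p)$ are smooth and vary continuously in $\C^\infty$. Let $\Phi_p$ be a continuous family of continuous quartic forms such that $\Phi_p-\Phi(f_p)$ vanishes for $p\in Z$ and is positive otherwise. Then for any $\epsilon>0$ there exists a continuous family $\tilde f_p\in\Free^2(M,\R^q)$ with
$$
g(\tilde f_p)=g(f_p),\qquad\Phi(\tilde f_p)=\Phi_p,\qquad|\tilde f_p-f_p|_1\leq\epsilon,
$$
and $\tilde f_p=f_p$ for $p\in Z$.
\end{thm}

\begin{cor}\label{cor:h}
Let $M$ be closed and $q\geq(n+1)(n+2)/2$. Then the maps of constant curvature form a $\C^1$-dense subspace of $\Free^2(M,\R^q)$, whose inclusion is a weak homotopy equivalence. The same holds if both spaces are restricted to embeddings, or to maps which induce a given smooth metric.
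\end{cor}

As in \cite{gr}, the value of the constant is allowed to vary. For these $q$, the $h$-principle of Gromov and Eliashberg \cite{ge,gromov:PDR} states that $\Free^2(M,\R^q)$ is weakly equivalent to the space of fiberwise injective linear maps $TM\oplus S^2TM\to\R^q$. So the classification of free immersions of constant curvature becomes a problem in homotopy theory. A closed orientable surface of genus $\gamma$ in $\R^6$, for example, has $|H^1(M;\mathbf{Z}/2)|=4^\gamma$ classes of them. For $n=1$ and $q=3$ we recover the $\C^2$ case of the classification of curves and knots in \cite{gr}.

The curves in \cite{gr} are as smooth as the data. For large $n$ this is impossible in the dimension of Theorem \ref{thm:main}, since a quartic form has about $n^4/24$ components. We show that this count is, to leading order, the only obstruction, and that the same holds for the higher curvatures. For a smooth immersion $f$ set
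$$
\Phi_j(f)(v):=\big|(f\circ c_v)^{(j)}(0)\big|^2,
$$
where $c_v$ is the geodesic of $g(f)$ with velocity $v$. So $\Phi_1=g$ and $\Phi_2=\Phi$. Let
$$
r_k:=2k(2k+3)\binom{n+2k-1}{n},\qquad q_k:=d_{2k}+r_k=\frac{n^{2k}}{(2k)!}+O(n^{2k-1}).
$$

\begin{thm}\label{thm:smooth}
Let $M$ be closed, $k\geq2$, $q\geq q_k$, $f\colon M\to\R^q$ be a smooth $(2k-2)$-free immersion, and $\Psi$ be a smooth positive form of degree $2k$. Then for any $\epsilon>0$ there exists a smooth $2k$-free immersion $\tilde f$ with $|\tilde f-f|_{k-1}\leq\epsilon$,
$$
\Phi_j(\tilde f)=\Phi_j(f)\quad\text{for }j<k,\qquad\text{and}\qquad\Phi_k(\tilde f)=\Phi_k(f)+\Psi .
$$
\end{thm}

The leading term of $q_k$ cannot be improved (Note \ref{note:count}). This theorem and its proof yield:

\begin{cor}\label{cor:smooth}
Let $M$ be closed.
\begin{enumerate}
\item[(i)] For every smooth metric on $M$ and $k\geq2$ there is a smooth isometric embedding $M\to\R^{q_k}$ under which all geodesics have the same constant positive Frenet curvatures $\kappa_1,\dots,\kappa_{k-1}$.
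\item[(ii)] Let $q\geq q_2$, and $f_t$ be a path in $\Free^2(M,\R^q)$ whose endpoints are smooth and have constant curvature. Then $f_t$ can be $\C^1$-approximated by a path in $\Free^2(M,\R^q)$, with the same endpoints, which consists of smooth immersions of constant curvature.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{thm:main} starts from the following property of a free immersion. For each covector $\xi$ there is a unit normal along which the second fundamental form is a multiple of $\xi^2$. In that direction the submanifold bends like a curve. We swing this normal rapidly toward a direction outside the osculating space, which is the only use of the extra dimension. This adds a multiple of $\xi^4$ to the curvature. It also keeps the map uniformly free, so the metric can be restored exactly at the scale of the oscillation. The smooth result is obtained differently: we thicken $M$ by a small disk, make the thickening rotationally symmetric up to order $k$, and wind $M$ around its core.

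Section \ref{sec:pert} contains a perturbation lemma for free maps of any order, and a smoothing result for isometric $\C^2$ immersions. The two ways of adding curvature are developed in Sections \ref{sec:corr} and \ref{sec:twist}. Theorem \ref{thm:rigid} is proved in Section \ref{sec:rigid}, and the remaining results in Section \ref{sec:proofs}.

Several of our tools are borrowed. The oscillation is Kuiper's corrugation in the form given in \cite{cds}, which Wasem \cite{wasem} applied to the curvature of curves, and the iteration is that of Nash \cite{nash1954}. The perturbation lemma extends that of G\"unther \cite{gunther} by means of paraproducts, as in H\"ormander \cite{hormander}. Thickening and winding go back to the smooth isometric embedding theory of Nash \cite{nash1956}, Gromov and Rokhlin \cite{gromov-rokhlin}, and Gromov \cite{gromov:PDR}. Smooth knots of constant curvature in every isotopy class were found by Ghomi \cite{ghomi2007}. In higher dimensions, immersions of constant curvature are called constant isotropic, after O'Neill \cite{oneill}, and have mostly been studied for their rigidity. For example, if all geodesics of a closed submanifold are circles, then it is a round sphere or a Veronese embedding of a projective space \cite{little}.

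\section{Perturbation of Free Maps}\label{sec:pert}

Our constructions depend on a parameter $p\in T$, where $T$ is an open subset of a finite polyhedron. We usually omit $p$ from the notation. A family of maps or tensors is \emph{smooth} if all its derivatives along $M$ exist and are continuous on $M\times T$. A \emph{patch} is a product $\Omega$ of a coordinate ball in $M$ and a contractible open subset of $T$. If $f$ is a smooth family of $l$-free maps, then the orthogonal complement of its $l$th osculating space has a smooth orthonormal frame over any patch. Indeed this bundle is trivial, and we may smooth a continuous frame, project it back, and orthonormalize.

In coordinates we treat forms as polynomials in a vector $v$, and write $\partial$ for the derivative along $v$. Fix $k\geq1$, and for maps $u$, $w$ from an open subset of $\R^d$ to $\R^q$ set
$$
Q_j(u,w):=\partial^ju\cdot\partial^jw,\qquad Q:=(Q_1,\dots,Q_k),\qquad Q(u):=Q(u,u).
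$$
First we relate these forms to $\Phi_j$. A \emph{kernel} is a smooth symmetric function $K(x,y)$ which vanishes on the diagonal. Given a connection, with geodesics $c_v$, let
$$
K_j(v):=-\tfrac12\,\partial_s^j\partial_t^jK\big(c_v(s),c_v(t)\big)\big|_{s=t=0}.
$$
For the kernel $K^f:=|f(x)-f(y)|^2$, this gives $Q_j(f)$ or $\Phi_j(f)$, according as the connection is that of the coordinates or that of $g(f)$.

\begin{lem}\label{lem:kernel}
The forms $K_1,\dots,K_{k-1}$ vanish identically if and only if $K(x,y)=O(|x-y|^{2k})$ locally. In that case
$$
K\big(c_v(0),c_v(s)\big)=\frac{2(-1)^{k+1}}{(2k)!}K_k(v)\,s^{2k}+O(s^{2k+1}).
$$
So this condition, and then $K_k$, do not depend on the connection, and the condition is preserved under pullback by smooth maps.
\end{lem}
\begin{proof}
Along a geodesic $c$, let $b(s,t):=-\frac12\partial_s\partial_tK(c(s),c(t))$, and for $i,l\geq1$ let $b_{il}$ be the restriction of $\partial_s^{i-1}\partial_t^{l-1}b$ to $s=t$. Then
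\begin{equation}\label{eq:b}
b_{il}=b_{li},\qquad b_{il}'=b_{i+1,l}+b_{i,l+1},\qquad b_{jj}=K_j(c').
\end{equation}
If the $b_{il}$ with $i+l=m-1$ are constant, then those with $i+l=m$ alternate in sign. Hence they vanish if $m$ is odd, and equal $(-1)^{j-i}b_{jj}$ if $m=2j$. So if $K_j=0$ for $j<k$, then $b_{il}=0$ for $i+l<2k$, and $b_{il}=(-1)^{k-i}b_{kk}$ for $i+l=2k$. The expansion now follows from $K(c(0),c(s))=\int_0^s\int_0^sb$. For the converse, apply the expansion to the first $K_j$ which is not identically zero.
\end{proof}

Applying this to $K^{\tilde f}-K^f$, we see that to preserve $\Phi_1,\dots,\Phi_{k-1}$ and add $\Psi$ to $\Phi_k$, it is enough to do the same for $Q_1,\dots,Q_k$ in coordinates.

Let $Ju:=(\partial u,\dots,\partial^{2k}u)$. By the Leibniz rule,
\begin{equation}\label{eq:L}
Q(u,w)=\cL(w\cdot Ju),\qquad\text{where}\qquad(\cL h)_j:=\sum_{l=0}^j(-1)^l\binom jl\partial^{j-l}h_{j+l}.
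\end{equation}
Here $h=(h_1,\dots,h_{2k})$, and $h_i$ is a form of degree $i$. The operator $\cL$ has a right inverse $\cM$ which is a differential operator with constant coefficients: set $h_i=0$ for odd $i$, and solve for $h_2,h_4,\dots,h_{2k}$ in turn. Where $f$ is $2k$-free, the pointwise linear map $w\mapsto w\cdot Jf$ has a right inverse as well.

\begin{lem}\label{lem:pert}
Let $m\geq2k$, and $\|\cdot\|$ be the norm of $\C^{m,1/2}(\R^d)$. Let $f$ be a smooth map from an open set $O\subset\R^d$ to $\R^q$. Let $a$ be a function, $e=(e_1,\dots,e_k)$ be forms of degrees $2,\dots,2k$, and $E$ be a field of linear maps, all smooth with compact support in $O$. Suppose that $a=1$ on $\supp e$, and $(Eh)\cdot Jf=h$ on $\supp a$ for all $h$. There are constants $c$, $C>0$, depending only on $d$, $q$, $k$, $m$ and a bound for $|a|_{m+2k+1}$, such that if $\|E\|^2\|\cM e\|\leq c$, then there is a smooth map $W$ with
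$$
Q(f+aW)=Q(f)+e,\qquad\|W\|\leq C\|E\|\,\|\cM e\|.
$$
The map $W$ does not depend on $m$. If $(a,E,e)$ depends continuously, or smoothly, on parameters in $\C^\infty$, with locally uniform supports, then so does $W$.
\end{lem}
\begin{proof}
Let $\phi$ be a function whose Fourier transform is smooth, compactly supported, and equal to $1$ near the origin. Let $S_0:=0$, and $S_i$ be convolution with $2^{id}\phi(2^i\,\cdot)$ for $i\geq1$. For $W\in\C^{m,1/2}$ set $U_i:=aS_iW$ and
$$
\cB(W):=\sum_{i\geq0}(S_{i+1}W-S_iW)\cdot J(U_i+U_{i+1}).
$$
For $l\leq m+1$ we have $|S_{i+1}W-S_iW|_l\leq C2^{i(l-m-1/2)}\|W\|$, and $|JU_i|_l\leq C2^{il}\|W\|$ because $m\geq2k$. So the $i$th term has $\C^l$-norm at most $C2^{i(l-m-1/2)}\|W\|^2$. Hence the series converges in $\C^m$. To estimate the difference of its $m$th derivatives at $x$ and $y$, use $l=m+1$ when $2^i|x-y|\leq1$ and $l=m$ otherwise. This shows that $\cB$ is the quadratic map of a bounded bilinear operator on $\C^{m,1/2}$.

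Since $U_i\to aW$ in $\C^m$ and $Q$ is symmetric, \eqref{eq:L} gives
$$
Q(aW)=\sum_iQ(U_i+U_{i+1},U_{i+1}-U_i)=\cL\big(a\cB(W)\big).
$$
Thus $Q(f+aW)-Q(f)=\cL\big(a(2W\cdot Jf+\cB(W))\big)$. This equals $\cL(a\cM e)=e$ provided that
$$
W=\tfrac12E\big(\cM e-\cB(W)\big).
$$
For small $c$ the right hand side is a contraction of a ball of radius $C\|E\|\|\cM e\|$. Its fixed point is the limit of the iterates of $0$, so it does not depend on $m$.

By the implicit function theorem, $W$ is a smooth function of $(a,E,\cM e)$ in the Banach spaces used above. Translating these data by $z\in\R^d$ translates $W$, and the translated data depend smoothly on $z$. Evaluating at the origin, we conclude that $W(z)$ is smooth in $z$, and that its derivatives depend on the parameters as claimed.
\end{proof}

In the rest of this section $k=1$, so $Q(f)=g(f)$. For quantities depending on a scale $\ell\to0$, we write $u=O_\ell(b)$, or $u=o_\ell(b)$, if for every $j\geq0$ the ratio $\ell^j|D^ju|/b$ is bounded, or tends to zero, uniformly on compact subsets of $M\times T$.

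\begin{lem}\label{lem:scale}
Let $f^\ell$ be smooth families of maps on a coordinate ball whose first and second derivatives are $O_\ell(1)$, and are linearly independent uniformly in $\ell$ on compact sets. Let $e^\ell=o_\ell(\ell^2)$ be smooth families of quadratic forms, and $a$ be a smooth family of cutoff functions, independent of $\ell$, with $a=1$ on $\supp e^\ell$. Then for small $\ell$, locally uniformly in $p$, there is $U^\ell=o_\ell(\ell^2)$ supported in $\supp a$ with $g(f^\ell+U^\ell)=g(f^\ell)+e^\ell$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:pert} to $y\mapsto f^\ell(\ell y)/\ell$, with $a(\ell y)$ and $e^\ell(\ell y)$. Define $E$ by the basis of the osculating space dual to the partial derivatives, multiplied by a larger cutoff function. For every $m$ we have $\|E\|=O(1/\ell)$ and $\|\cM e\|=o(\ell^2)$. So the lemma applies and gives $\|W\|=o(\ell)$. Set $U^\ell(x):=\ell a(x)W(x/\ell)$.
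\end{proof}

The next result will allow us to start from maps which are only $\C^2$. The commutator in its proof is the one used in \cite{cds}.

\begin{prop}\label{prop:smoothing}
Let $M$ be closed, and $f_p\in\Free^2(M,\R^q)$, $p\in T$, be a continuous family whose metrics form a smooth family. Then for any continuous $\eta\colon T\to(0,\infty)$ there is a smooth family $f'_p$ with $g(f'_p)=g(f_p)$ and $|f'_p-f_p|_2\leq\eta(p)$.
\end{prop}
\begin{proof}
Let $g:=g(f)$. Choose $\phi\in\C^\infty_c(\R^n)$ with $\int\phi=1$ whose moments of orders one and two vanish, and set $\phi_\ell:=\ell^{-n}\phi(\cdot/\ell)$. Let $\psi_i$ be a finite partition of unity subordinate to coordinate balls, and $f_i:=f*\phi_\ell$ in the $i$th chart. The second derivatives of $f_i$ are $O_\ell(1)$ and converge to those of $f$. By Taylor's theorem, $f_i-f=o(\ell^2)$. So interpolation gives $f_i-f_j=o_\ell(\ell^2)$ on overlaps.

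Fix a point $x_0$ in the $i$th chart and let $w:=\partial f-\partial f(x_0)$. Then
$$
g*\phi_\ell-g(f_i)=|w|^2*\phi_\ell-|w*\phi_\ell|^2 .
$$
Within distance $O(\ell)$ of $x_0$ we have $w=O(\ell)$. So the $j$th derivatives of the right hand side at $x_0$ are $O(\ell^{2-j})$. Its value at $x_0$ is $o(\ell^2)$ by the moment conditions, since $w$ is linear in $x-x_0$ up to $o(\ell)$. These estimates are locally uniform in $x_0$ and $p$. Also $g*\phi_\ell-g=O_\ell(\ell^3)$, since $g$ is smooth. Interpolating again, we obtain $g(f_i)=g+o_\ell(\ell^2)$.

Now let $f^\ell:=\sum\psi_if_i$. Since $\sum\partial\psi_i=0$, we have $\partial f^\ell=\sum\psi_i\partial f_i+o_\ell(\ell^2)$. Hence
$$
g(f^\ell)=\sum_i\psi_i\,g(f_i)-\frac12\sum_{i,j}\psi_i\psi_j|\partial f_i-\partial f_j|^2+o_\ell(\ell^2)=g+o_\ell(\ell^2).
$$
Use Lemma \ref{lem:scale} to add the forms $\psi_i(g-g(f^\ell))$ one at a time. The resulting smooth maps induce $g$, depend continuously on $(p,\ell)$, and converge to $f_p$ in $\C^2$ as $\ell\to0$, locally uniformly in $p$. It remains to let $\ell$ be a sufficiently small continuous function of $p$.
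\end{proof}

\section{Corrugation of the Second Fundamental Form}\label{sec:corr}

A \emph{primitive form} of degree $2k$ is a product $\rho^2\xi^{2k}$, where $\rho$ is a smooth family of functions with compact support in a patch $\Omega$, and $\xi\neq0$ is a linear function of the coordinates, which we identify with its differential. In this section we add a primitive quartic form to the curvature, approximately, while we keep the metric exactly.

Pointwise norms of forms are their maxima on unit vectors of the induced metric. Recall that $A(f)=\nabla^2f$, where $\nabla$ is the connection of $g(f)$. So for maps with the same metric, the difference of the second fundamental forms is the Hessian of the difference.

\begin{prop}\label{prop:corr}
Let $q\geq d_2+1$, $f$ be a smooth family of free immersions $M\to\R^q$, $\rho^2\xi^4$ be a primitive form, and $\eta>0$. Then there is a smooth family of free immersions $\tilde f$, equal to $f$ outside any given neighborhood of $\supp\rho$, such that
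\begin{enumerate}
\item $g(\tilde f)=g(f)$,
\item $|\tilde f-f|+|d\tilde f-df|\leq\eta$,
\item $|\Phi(\tilde f)-\Phi(f)-\rho^2\xi^4|\leq\eta$,
\item $|A(\tilde f)-A(f)|\leq C|\rho||\xi|^2+\eta$, where $C$ is an absolute constant.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct a loop of second fundamental forms with the desired curvature, then integrate it, and finally correct the metric.

\smallskip
\textbf{(I)}
Let $A:=A(f)$. Since $f$ is free, $w\mapsto w\cdot A$ is an isomorphism from the span of the values of $A$ to the space of quadratic forms. So over $\Omega$ there is a unique unit vector $\nu_1$ in that span with $\nu_1\cdot A=b\xi^2$ and $b>0$. Since $q>d_2$, there is also a smooth unit field $\nu_2$ over $\Omega$ orthogonal to the second osculating space. Then
$$
A=A_0+b\,\xi^2\nu_1,\qquad\text{where}\qquad\nu_1\cdot A_0=\nu_2\cdot A_0=0 .
$$

The Bessel function $J_0(\alpha)$ is the average of $\cos(\alpha\sin\theta)$ over a period of $\theta$. It is even, equals $1-\alpha^2/4+O(\alpha^4)$, and has negative derivative on $(0,\alpha_0]$, where $\alpha_0$ is its first positive zero. So $\alpha\mapsto\operatorname{sign}(\alpha)(J_0(\alpha)^{-2}-1)^{1/2}$ is a diffeomorphism $(-\alpha_0,\alpha_0)\to\R$. Let $\alpha$ be the preimage of $\rho/b$, and $r:=(b^2+\rho^2)^{1/2}$. Then $\alpha$ is smooth, $rJ_0(\alpha)=b$, and $r|\alpha|\leq C|\rho|$. Set
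$$
\gamma(x,\theta):=r\cos(\alpha\sin\theta)\,\nu_1+r\sin(\alpha\sin\theta)\,\nu_2-b\nu_1 .
$$
This loop has average zero, and $|\gamma|\leq(r-b)+r|\alpha|\leq C|\rho|$. Furthermore $A+\gamma\xi^2=A_0+r\xi^2\nu$, where $\nu$ is a unit vector orthogonal to $A_0$. So for every symmetric $2$-tensor $\sigma$,
\begin{equation}\label{eq:gram}
\big|(A+\gamma\xi^2)(\sigma)\big|^2=|A(\sigma)|^2+\rho^2\,\xi^2(\sigma)^2 .
\end{equation}

\smallskip
\textbf{(II)}
Let $\Gamma(x,\theta)$ be the periodic solution of $\Gamma_{\theta\theta}=\gamma$ whose average is $\beta\nu_1$, where $2b\beta$ is the average of $|\Gamma_\theta|^2$. This makes sense because $\Gamma_\theta$ does not depend on $\beta$. Then $2b\,\Gamma\cdot\nu_1-|\Gamma_\theta|^2$ has average zero. So there is a unique periodic function $h$ of average zero with
$$
2h_\theta=2b\,\Gamma\cdot\nu_1-|\Gamma_\theta|^2 .
$$
Both $\Gamma$ and $h$ vanish where $\rho$ does. Let $X$ be the vector field tangent to $f$ with $X\cdot\partial f=\xi$, and set
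$$
U(x):=\ell^2\,\Gamma\big(x,\xi(x)/\ell\big)+\ell^3\,h\big(x,\xi(x)/\ell\big)X(x).
$$
Since $\Gamma$ lies in the plane of $\nu_1$ and $\nu_2$, we have $\Gamma\cdot\partial f=0$ and $\Gamma\cdot\partial^2f=b(\Gamma\cdot\nu_1)\xi^2$. Hence
\begin{align*}
g(f+U)-g(f)&=2\partial(U\cdot\partial f)-2U\cdot\partial^2f+|\partial U|^2\\
&=\ell^2\big(2h_\theta-2b\,\Gamma\cdot\nu_1+|\Gamma_\theta|^2\big)\xi^2+O_\ell(\ell^3)=O_\ell(\ell^3).
\end{align*}

\smallskip
\textbf{(III)}
We have $\partial U=O_\ell(\ell)$ and $\partial^2U=\gamma\xi^2+O_\ell(\ell)$. Since $\gamma$ is normal to $f$, \eqref{eq:gram} shows that the first and second derivatives of $f+U$ are independent, uniformly for small $\ell$. So Lemma \ref{lem:scale} provides $\tilde f=f+U+o_\ell(\ell^2)$ with $g(\tilde f)=g(f)$, which equals $f$ outside the given neighborhood. As $\ell\to0$, we have $\tilde f\to f$ in $\C^1$ and
$$
A(\tilde f)=A+\gamma\xi^2+o(1).
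$$
Thus for small $\ell$ the maps $\tilde f$ are free and satisfy (2) and (4). Setting $\sigma=v\otimes v$ in \eqref{eq:gram} gives (3).
\end{proof}

\section{Smooth Addition of Primitive Forms}\label{sec:twist}

When more normal directions are available, a primitive form can be added with no error.

\begin{prop}\label{prop:twist}
Let $k\geq2$, $q\geq q_k$, $f$ be a smooth family of $2k$-free immersions $M\to\R^q$, $\rho^2\xi^{2k}$ be a primitive form, and $\eta>0$. Then there is a smooth family of $2k$-free immersions $\tilde f$, equal to $f$ outside any given neighborhood of $\supp\rho$, such that in the coordinates of the patch
\begin{enumerate}
\item $Q(\tilde f)=Q(f)+(0,\dots,0,\rho^2\xi^{2k})$,
\item $|\tilde f-f|_{k-1}\leq\eta$,
\item $|\partial^k(\tilde f-f)|\leq|\rho||\xi|^k+\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
In (I) we define a rotationally symmetric model. In (II) we place it in the normal bundle of $f$, and in (III) we wind $M$ inside it.

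\smallskip
\textbf{(I)}
Define $H\colon\R^n\times\mathbf{C}\to\mathbf{C}^{r_k/2}=\R^{r_k}$ to be the map with components
$$
c_0\,z^{j}\,\ol z^{\,l}e^{i\omega\cdot y},\qquad j,l\geq0,\quad1\leq j+l\leq2k,\quad\omega\in\mathbf{Z}^n_{\geq0},\quad\textstyle\sum\omega_s\leq2k-1 .
$$
Choose $c_0>0$ so that the differential of $H$ in $z$ is isometric at $z=0$. Then $H(y,0)=0$, and $H(y,e^{i\theta}z)=e^{\theta\Theta}H(y,z)$ for a skew-symmetric matrix $\Theta$, which acts by $\pm i$ on the components with $j+l=1$.

Call a partial derivative of order at most $2k$ \emph{vertical} if it involves $z$, and \emph{horizontal} otherwise. We claim that the vertical derivatives of $H$ are independent at $z=0$. A linear relation among them may be written as $\sum_{j+l\geq1}P_{jl}(\partial_y)\partial_z^j\partial_{\ol z}^lH=0$, where $\deg P_{jl}\leq2k-1$. It implies that $P_{jl}(i\omega)=0$ for all the $\omega$ listed above. A polynomial of degree at most $2k-1$ is determined by its values at these points, so $P_{jl}=0$. Since $H$ is periodic in $y$, the vertical derivatives are then uniformly independent for $|z|\leq z_0$, for some $z_0>0$.

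\smallskip
\textbf{(II)}
Over $\Omega$ choose a smooth family of linear isometric maps $N(x)$ from $\R^{r_k}$ into the orthogonal complement of the $2k$th osculating space of $f$. For large $\mu$ let $\delta:=\mu^{-2k-1}$, and set
$$
F^0(x,z):=f(x)+\delta N(x)H(\mu x,z),\qquad\hat F(x,z):=\big(f(x),\delta H(\mu x,z)\big)\in\R^{q+r_k}.
$$
We estimate in the coordinates $(y,z)$, where $y:=\mu x$. All estimates in this part hold with all derivatives, over compact subsets of $\Omega$ and for $|z|\leq z_0$. Since $NH\cdot Jf=0$, \eqref{eq:L} gives $Q(f,NH)=0$. The derivatives of $N$ are $O(1/\mu)$. Therefore
$$
e:=Q(\hat F)-Q(F^0)=\delta^2\big(Q(H)-Q(NH)\big)=O(\delta^2/\mu).
$$
For horizontal and vertical multi-indices $\beta$ we have, respectively,
$$
\mu^{|\beta|}\partial^\beta F^0=\partial_x^\beta f+O(1/\mu),\qquad\delta^{-1}\partial^\beta F^0=N\partial^\beta H+O(1/\mu).
$$
The leading terms are uniformly independent. So $F^0$ is $2k$-free, and $w\mapsto w\cdot JF^0$ has a right inverse $E=O(1/\delta)$.

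Choose cutoff functions $\psi$ and $a$ on $\Omega\times\{|z|<z_0\}$, independent of $\mu$ and supported over the given neighborhood, with $\psi=1$ near $\supp\rho\times\{0\}$ and $a=1$ on $\supp\psi$. Since $\|E\|^2\|\cM(\psi e)\|=O(1/\mu)$, Lemma \ref{lem:pert} with $d=n+2$ yields $F:=F^0+aW$ with
$$
Q(F)=Q(F^0)+\psi e,\qquad W=O(\delta/\mu).
$$
Fix $\mu$ so large that $F$ is $2k$-free on $\supp a$, and $F(\cdot,0)$ is as close to $f$ in $\C^k$, with respect to $x$, as (2) and (3) require. Then $Q(F)=Q(\hat F)$ near $\supp\rho\times\{0\}$. Furthermore $Q(F(\cdot,0))=Q(f)$ everywhere, because $e$ vanishes on vectors tangent to $\{z=0\}$.

\smallskip
\textbf{(III)}
For large $\lambda$ set
$$
z_\lambda(x):=\lambda^{-k}\delta^{-1}\rho(x)e^{i\lambda\xi(x)},\qquad u_\lambda(x):=\delta H\big(\mu x,z_\lambda(x)\big).
$$
By the symmetry of $H$, we have $u_\lambda=\lambda^{-k}e^{\lambda\xi(x)\Theta}w_\lambda$, where $w_\lambda:=\lambda^k\delta H(\mu x,\lambda^{-k}\delta^{-1}\rho)$. As $\lambda\to\infty$, $w_\lambda$ converges in $\C^\infty$ to a map $w$ with $|w|=|\rho|$, whose only nonzero components are those with $j+l=1$. Since $e^{\theta\Theta}$ is orthogonal,
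$$
Q_j(u_\lambda)=\lambda^{-2k}\big|(\partial+\lambda\xi\Theta)^jw_\lambda\big|^2 .
$$
It follows that
$$
e_\lambda:=(0,\dots,0,\rho^2\xi^{2k})-Q(u_\lambda)\longrightarrow0\quad\text{in }\C^\infty .
$$
These forms are supported in $\supp\rho$. By Lemma \ref{lem:kernel}, they are the forms associated to the kernel
$$
K^\lambda(x,x'):=\frac{2(-1)^{k+1}}{(2k)!}\rho(x)\rho(x')\,\xi(x-x')^{2k}-|u_\lambda(x)-u_\lambda(x')|^2 .
$$
Pull back $e_\lambda$ and $K^\lambda$ by the projection $(x,z)\mapsto x$. For large $\lambda$, a second application of Lemma \ref{lem:pert} gives maps $F_\lambda$ with $Q(F_\lambda)=Q(F)+\psi e_\lambda$, which equal $F$ outside $\supp a$ and converge to $F$ in $\C^\infty$. Define
$$
\tilde f(x):=F_\lambda\big(x,z_\lambda(x)\big).
$$

Outside $\supp\rho$ we have $\tilde f=F_\lambda(\cdot,0)$ and $e_\lambda=0$, so $Q(\tilde f)=Q(f)$. On a fixed neighborhood of $\supp\rho\times\{0\}$, the first $k$ forms of the kernel $K^{F_\lambda}-K^{\hat F}-K^\lambda$ vanish. By Lemma \ref{lem:kernel}, the same holds for its pullback by $x\mapsto(x,z_\lambda(x))$, once $\lambda$ is large. So near $\supp\rho$,
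$$
Q(\tilde f)=Q(f)+Q(u_\lambda)+e_\lambda .
$$
This proves (1).

A map is $2k$-free precisely when its compositions with affine functions realize all $2k$-jets at each point, and this property passes to submanifolds. Each point $(x,z_\lambda(x))$ either lies in $\supp a$, where $F_\lambda$ is $2k$-free, or else $\tilde f=f$ near $x$. So $\tilde f$ is $2k$-free. Finally, $z_\lambda\to0$ in $\C^{k-1}$ and $\delta|\partial^kz_\lambda|=|\rho||\xi|^k+o(1)$. On $\supp\rho\times\{0\}$ the differential of $F$ in $z$ multiplies lengths by $\delta$, because $Q_1(F)=Q_1(\hat F)$ there. So the chain rule gives (2) and (3) for large $\lambda$.
\end{proof}

The freeness required above can be arranged without changing the lower forms.

\begin{lem}\label{lem:upgrade}
Let $M$ be closed, $k\geq2$, and $q\geq d_{2k}+n$. Then every smooth $(2k-2)$-free map $f\colon M\to\R^q$ is a $\C^\infty$ limit of $2k$-free maps with the same $\Phi_1,\dots,\Phi_{k-1}$.
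\end{lem}
\begin{proof}
Since freeness is an open condition, it suffices to achieve it on one compact subset $D$ of a coordinate ball at a time. Let $N$ be an orthonormal frame of the complement of the $(2k-2)$th osculating space over the ball, and $\chi$ be a cutoff function with $\chi=1$ near $D$. For a vector valued polynomial $s$ of degree at most $2k$ set $U_s:=\chi Ns$.

We use Section \ref{sec:pert} with $k-1$ in place of $k$. Since $U_s\cdot Jf=0$, we have $Q(f+U_s)=Q(f)+Q(U_s)$. For small $s$, apply Lemma \ref{lem:pert} to $f+U_s$ with $e=-Q(U_s)$. We obtain maps $f_s=f+U_s+O(|s|^2)$, depending smoothly on $s$, with $Q(f_s)=Q(f)$.

Project $N$ to the complement of the $(2k-2)$th osculating space of $f_s$. Let $\Lambda(s,x)$ be the matrix of inner products of this frame with the partial derivatives of $f_s$ of orders $2k-1$ and $2k$. Consider the polynomials whose $(2k-2)$-jet vanishes at $x$. To first order at $s=0$, they leave the frame at $x$ unchanged and vary $\Lambda$ arbitrarily. So $\Lambda$ is a submersion near $\{0\}\times D$. The matrices which do not have full rank form finitely many submanifolds of codimension at least $q-d_{2k}+1>n$. By Sard's theorem, $f_s$ is $2k$-free on $D$ for almost every small $s$.
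\end{proof}

\section{Rigidity in the Critical Dimension}\label{sec:rigid}

In this section subscripts on $f$, $\tilde f$ and $u$ denote partial derivatives. We need the Gauss equation for maps which are only $\C^2$.

\begin{lem}\label{lem:gauss}
Let $f$, $\tilde f$ be $\C^2$ immersions with the same metric. Then $\tilde f_{ij}\cdot\tilde f_l=f_{ij}\cdot f_l$, and $\tilde f_{ij}\cdot\tilde f_{lm}-f_{ij}\cdot f_{lm}$ is the totally symmetric tensor whose quartic form is $\Phi(\tilde f)-\Phi(f)$. If this form is positive, then $\tilde f$ is free.
\end{lem}
\begin{proof}
The products $f_{ij}\cdot f_l$ are the Christoffel symbols of the metric. The identity
$$
f_{ij}\cdot f_{lm}-f_{im}\cdot f_{lj}=\partial_j(f_i\cdot f_{lm})-\partial_m(f_i\cdot f_{lj})
$$
holds for smooth maps, and hence for $\C^2$ maps in the sense of distributions. Its right hand side depends only on the metric, which gives the symmetry. The tangential parts of the second derivatives contribute equally for $f$ and $\tilde f$, so the quartic form is as stated. If it is positive, then it equals $\sum\xi_i^4$ for some covectors whose squares span the quadratic forms. Then $|A(\tilde f)(\sigma)|^2=|A(f)(\sigma)|^2+\sum\xi_i^2(\sigma)^2>0$ for $\sigma\neq0$.
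\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
In a chart, the first and second derivatives of $f$ and of $\tilde f$ form two bases of $\R^q$. By Lemma \ref{lem:gauss} they have the same Gram matrix. So there is a continuous field $R$ of orthogonal matrices with $\tilde f_i=Rf_i$ and $\tilde f_{ij}=Rf_{ij}$. It suffices to show that $R$ is constant near any point $x_0$. We may assume that $R(x_0)=I$.

Let $\ol R$ be the average of $R$ over the ball $B$ of radius $r$ about $x_0$, and $S:=R-\ol R$. Write $X\approx Y$ if $\|X-Y\|_{L^2(B)}\leq o(1)\|S\|_{L^2(B)}$ as $r\to0$. We will show that $S\approx0$, which forces $S=0$ for small $r$.

Since $R^TR=I$, the matrix $\ol R^TS+S^T\ol R+S^TS$ is constant. So it equals its average, which is that of $S^TS$. As $S\to0$ uniformly and $\ol R\to I$, it follows that
\begin{equation}\label{eq:skew}
S+S^T\approx0 .
\end{equation}
Let $a_i:=f_i(x_0)$, $a_{ij}:=f_{ij}(x_0)$, and $u:=\tilde f-\ol Rf$. Then
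$$
u_i=Sf_i\approx Sa_i,\qquad u_{ij}=Sf_{ij}\approx Sa_{ij}.
$$
Since $S$ has average zero, the averages of $u_i$ and $u_{ij}$ are $\approx0$. The Poincar\'e inequality on $B$, whose constant is $O(r)$, now gives $Sa_i\approx u_i\approx0$. So by \eqref{eq:skew}, $Sa_{ij}\cdot a_l\approx0$ as well.

It remains to consider $Sa_{ij}\cdot a_{lm}$. By \eqref{eq:skew},
$$
Y_{ijlm}:=u_{ij}\cdot a_{lm}+u_{lm}\cdot a_{ij}\approx0 .
$$
Fix five indices $i_1,\dots,i_5$. Let $t_{12}$ be the distribution $u_{i_3i_4i_5}\cdot a_{i_1i_2}$, and define $t_{\alpha\beta}$ in the same way for every pair in $\{1,\dots,5\}$. For two disjoint pairs, the sum of the corresponding distributions is a first derivative of a component of $Y$. Furthermore
\begin{equation}\label{eq:five}
2t_{12}=(t_{12}+t_{34})-(t_{34}+t_{15})+(t_{15}+t_{23})-(t_{23}+t_{45})+(t_{45}+t_{12}).
\end{equation}
So each first derivative of $w:=u_{ij}\cdot a_{lm}$ is a linear combination of first derivatives of $Y$.

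We now use the inequality of Ne\v cas \cite[Ch.~I, Cor.~2.1]{girault-raviart}. It states that if $w\in L^2(B)$ has average $\ol w$, and $\nabla w=\operatorname{div}V$ for a matrix field $V\in L^2(B)$, then $\|w-\ol w\|_{L^2}\leq C\|V\|_{L^2}$. By scaling, $C$ does not depend on $r$. Hence $Sa_{ij}\cdot a_{lm}\approx w\approx0$. Since $a_i$, $a_{ij}$ form a basis, $S\approx0$, as desired.

For the last assertion, note that the solutions $\tilde f$ of $g(\tilde f)=g(f)$, $\Phi(\tilde f)=\Phi$ form at most one orbit of the isometry group of $\R^q$. This orbit is closed under pointwise convergence and does not contain $f$.
\end{proof}

\begin{note}\label{note:positive}
Suppose that $\C^2$ immersions $f^j$, with metric $g(f)$ and a common curvature $\Phi$, converge in $\C^1$ to a $\C^2$ immersion $f$. Then $\Phi-\Phi(f)$ lies in the closed cone generated by fourth powers, whatever the value of $q$. Indeed, the second derivatives of $f^j-f$ are locally bounded and tend weakly to zero. Let $L$ be a linear functional on quartic forms with $L(\xi^4)\geq0$ for all $\xi$, and $\chi$ be a cutoff function in a chart. With $w^j:=\chi(f^j-f)$, Plancherel's theorem gives
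$$
\int\chi^2L\big(\Phi-\Phi(f)\big)=\lim\int L\big(|\partial^2w^j|^2\big)=\lim\int L(\xi^4)\,|\hat{w^j}(\xi)|^2\,d\xi\geq0 .
$$
\end{note}

\section{Proofs of the Remaining Results}\label{sec:proofs}

To apply Sections \ref{sec:corr} and \ref{sec:twist} we split a positive form into primitive ones. As in \cite{gr}, the number of terms is controlled by a theorem of Steinitz.

\begin{lem}\label{lem:decomp}
Every smooth family $\Psi$ of positive forms of degree $2k$ on $M\times T$ is a sum $\sum\rho_i^2\xi_i^{2k}$ of primitive forms with locally finite supports. The number of nonzero terms at any point is bounded in terms of $n$, $k$ and $\dim T$.
\end{lem}
\begin{proof}
Steinitz's theorem \cite[Thm.~1.3.10]{schneider} states that an interior point of the convex hull of a set in $\R^m$ is interior to the convex hull of at most $2m$ of its points. Fix $(x_0,p_0)$, and apply this theorem to the set of all $\xi^{2k}$ in a chart. It follows that $\Psi(x_0,p_0)=\sum c_j\xi_j^{2k}$ with a bounded number of terms, where $c_j>0$ and the $\xi_j^{2k}$ span all forms of degree $2k$. So the $c_j$ extend to affine functions of the form, with $\Psi=\sum c_j(\Psi)\xi_j^{2k}$, and they stay positive on a patch about $(x_0,p_0)$.

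These patches have a locally finite refinement by relatively compact sets, of multiplicity at most $n+\dim T+1$. Choose smooth families $\psi_\alpha$ supported in these sets with $\sum\psi_\alpha^2=1$, and let the $\rho_i$ be the functions $\psi_\alpha c_j(\Psi)^{1/2}$.
\end{proof}

The next result contains Theorem \ref{thm:main} as the case where $T$ is a point. Note that $d_2+1=(n+1)(n+2)/2$.

\begin{prop}\label{prop:core}
Let $q\geq d_2+1$, $f$ be a smooth family of free immersions $M\to\R^q$, and $\Phi$ be a continuous family of quartic forms such that $\Psi:=\Phi-\Phi(f)$ is positive. Then for any continuous $\epsilon\colon M\times T\to(0,\infty)$ there is a family $\tilde f$ of free $\C^2$ immersions, with $2$-jets continuous on $M\times T$, such that $g(\tilde f)=g(f)$, $\Phi(\tilde f)=\Phi$, and
$$
|\tilde f-f|+|d\tilde f-df|\leq\epsilon,\qquad|A(\tilde f)-A(f)|\leq C|\Psi|^{1/2},
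$$
where $C$ depends only on $n$ and $\dim T$. If $q\geq q_2$, $f$ is $4$-free, and $\Phi$ is a smooth family, then $\tilde f$ may be chosen to be a smooth family.
\end{prop}
\begin{proof}
\textbf{(I)}
Let $\Psi'=\sum\rho_i^2\xi_i^4$ be a smooth positive family, decomposed by Lemma \ref{lem:decomp}, and $\eta$ be a positive continuous function on $M\times T$. Add the terms one after another by Proposition \ref{prop:corr}, using a locally finite family of compact neighborhoods of their supports, and sufficiently small tolerances. Near any point only finitely many steps have an effect, and $|\rho_i||\xi_i|^2\leq|\Psi'|^{1/2}$. So we obtain a smooth family $f'$ of free immersions with $g(f')=g(f)$ and
\begin{equation}\label{eq:stage}
\begin{gathered}
|f'-f|+|df'-df|\leq\eta,\qquad|\Phi(f')-\Phi(f)-\Psi'|\leq\eta,\\
|A(f')-A(f)|\leq C|\Psi'|^{1/2}.
\end{gathered}
\end{equation}
Under the hypotheses of the last statement, take $\Psi'=\Psi$ and use Proposition \ref{prop:twist} instead. Then $\Phi(f')=\Phi$ by Lemma \ref{lem:kernel}, and we are done.

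\smallskip
\textbf{(II)}
In general set $\Phi^l:=\Phi-4^{-l}\Psi$ and $f^0:=f$. Suppose that $f^l$ is a smooth family of free immersions with metric $g(f)$, such that $\Phi^{l+1}-\Phi(f^l)$ is positive and has norm less than $4^{-l}|\Psi|$. This holds for $l=0$. Approximate this difference by a smooth family $\Psi'$ with the same two properties, and let $f^{l+1}$ be given by (I) with $\eta\leq2^{-l-1}\epsilon$. We can make $|\Phi(f^{l+1})-\Phi^{l+1}|$ smaller than any positive continuous function. Since $\Phi^{l+2}-\Phi^{l+1}=3\cdot4^{-l-2}\Psi$, we may thus assume that the inductive hypothesis holds for $f^{l+1}$.

By \eqref{eq:stage}, $|A(f^{l+1})-A(f^l)|\leq C2^{-l}|\Psi|^{1/2}$. All these maps have the same metric, so their $2$-jets converge locally uniformly on $M\times T$. The limit $\tilde f$ has metric $g(f)$ and curvature $\Phi$, and satisfies the required estimates. It is free by Lemma \ref{lem:gauss}.
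\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
Let $T:=P\setminus Z$, and $\eta\colon T\to(0,\infty)$ be a small continuous function which tends to zero at $Z$. By Proposition \ref{prop:smoothing} there is a smooth family $f'_p$, $p\in T$, with $g(f'_p)=g(f_p)$ and $|f'_p-f_p|_2\leq\eta(p)$. If $\eta$ is small enough, then $f_p'$ is free and $\Psi_p:=\Phi_p-\Phi(f'_p)$ is positive. Apply Proposition \ref{prop:core} to $f'$ with tolerance $\eta$, and set $\tilde f_p:=f_p$ for $p\in Z$.

As $p$ approaches $Z$, we have $\Psi_p\to0$ uniformly, and so $A(\tilde f_p)-A(f'_p)\to0$. The metrics $g(f_p)$, their inverses, and their Christoffel symbols are bounded on $P$. Hence $|\tilde f_p-f_p|_2\to0$, and the family is continuous on $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:h}]
Let $P$ be a closed ball, $Z:=\partial P$, and $f_p$ be a continuous family in $\Free^2(M,\R^q)$ with constant curvature for $p\in Z$. It suffices to deform this family, relative to $Z$ and by a $\C^1$-small homotopy, to a family of constant curvature. Such a homotopy preserves embeddings. When the metric is not prescribed, we first make $f_p$ a smooth family over $P\setminus Z$, by a linear homotopy which is $\C^2$-small and tends to zero at $Z$.

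Write $g_p:=g(f_p)$. Let $m(p)$ be the maximum of $\Phi(f_p)$ on the unit tangent bundle, and $\omega(p)$ be the maximum of $|m(p)g_p^2-\Phi(f_p)|$. These functions are continuous, and $\omega=0$ on $Z$. Since $g_p^2$ is positive, there is a constant $C_n$ such that $C_ng_p^2+\Xi$ is positive whenever $|\Xi|\leq1$. Set
\begin{equation}\label{eq:target}
\Phi_p:=\big(m(p)+C_n\omega(p)+\dist(p,Z)\big)\,g_p^2,
\end{equation}
where $\dist(p,\emptyset):=1$. Then $\Phi_p-\Phi(f_p)$ vanishes on $Z$ and is positive elsewhere. Now apply Theorem \ref{thm:param} over $P\times[0,1]$, relative to $(Z\times[0,1])\cup(P\times\{0\})$, to the maps $f_p$ and the forms $(1-t)\Phi(f_p)+t\Phi_p$. This gives the desired homotopy, which also preserves the metrics.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
Choose $\xi_1,\dots,\xi_s\in\R^n$, regarded as covectors, whose squares form a basis of the quadratic forms. The map
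$$
f(x):=\Big(x-\tfrac16\textstyle\sum\xi_j(x)^3\xi_j,\ \tfrac12\xi_1(x)^2,\dots,\tfrac12\xi_s(x)^2\Big)\in\R^{d_2}
$$
is free near the origin, and $g(f)=|v|^2+O(|x|^4)$. Apply Lemma \ref{lem: pert} with $k=1$ to $f(\ell y)/\ell$ on a fixed ball, where $E=O(1/\ell)$ and $e=O(\ell^4)$. The correction is $O(\ell^3)$, so we obtain a smooth free isometric immersion of the unit ball with $\Phi=O(\ell^2)$. For small $\ell$, Theorem \ref{thm:main} turns it into one with constant curvature $\kappa$ in $\R^{d_2+1}$.

Conversely, let $f$ be an isometric $\C^2$ immersion of the ball with constant curvature $\kappa$. Compare it with the inclusion of the ball by Lemma \ref{lem:gauss}. We find that $f$ is free, $f_{ij}\cdot f_l=0$, and $f_{ij}\cdot f_{lm}$ is the symmetric tensor of $\kappa^2|v|^4$. So $q\geq d_2$. Suppose that $q=d_2$. By Theorem \ref{thm:rigid}, on a smaller ball $f(\cdot+z)=I_z\circ f$ for small $z$, where $I_z$ is an isometry depending continuously on $z$. Averaging over $z$ with a mollifier shows that an invertible affine image of $f$ is smooth there, and hence so is $f$.

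Differentiating the constants $f_{ij}\cdot f_{lm}$ and arguing as in \eqref{eq:five}, we see that the third derivatives of $f$ are orthogonal to the second. So they are tangential, with $f_{ijl}\cdot f_m=-f_{ij}\cdot f_{lm}$. In particular $f_{111}=-\kappa^2f_1$ and $f_{112}=-\kappa^2f_2/3$. Computing $f_{1112}$ from each of these equations gives $f_{12}=0$, which contradicts freeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Since $r_k\geq n$, we may assume by Lemma \ref{lem:upgrade} that $f$ is $2k$-free. By Lemma \ref{lem:decomp}, $\Psi$ is a finite sum of primitive forms. Add them one at a time by Proposition \ref{prop:twist}. By Lemma \ref{lem:kernel}, each step preserves $\Phi_1,\dots,\Phi_{k-1}$ and adds the primitive form to $\Phi_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
(i) Every closed Riemannian manifold $(M,g)$ has a smooth free isometric embedding in $\R^{(n+2)(n+3)/2}\subset\R^{q_k}$ \cite[3.1.7]{gromov:PDR}. For $j=2,\dots,k$ in turn, choose a constant $c_j$ so large that $c_jg^j-\Phi_j(f)$ is positive, where $f$ is the current map, and apply Theorem \ref{thm:smooth}. These changes are $\C^1$-small, so we end with an embedding which satisfies $\Phi_j=c_jg^j$ for all $j\leq k$, where $c_1=1$. Along a unit speed geodesic, the induction following \eqref{eq:b} shows that the Gram matrix $(b_{il})$ of its first $k$ derivatives is constant and determined by the $c_j$. This matrix is invertible by freeness, and it determines $\kappa_1,\dots,\kappa_{k-1}$.

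(ii) The $4$-jets which are not free form a set of codimension $q-d_4+1>n+1$. So by jet transversality we may approximate $f_t$, for $t\in(0,1)$, by a smooth family of $4$-free maps, with a $\C^2$-error which tends to zero at the endpoints. Define $\Phi_t$ for this family by \eqref{eq:target}, and apply the last statement of Proposition \ref{prop:core} with $T=(0,1)$. Continuity at the endpoints follows as in the proof of Theorem \ref{thm:param}.
\end{proof}

\begin{note}\label{note:count}
Theorem \ref{thm:smooth} fails when $q<D:=\binom{n+2k-1}{2k}=n^{2k}/(2k)!+O(n^{2k-1})$, by the usual count of jets \cite{gromov-rokhlin}. Once the metric is fixed, the $l$-jet of $\Phi_k(\tilde f)$ at a point is a polynomial function of the $(l+k)$-jet of $\tilde f$. For large $l$ we have $q\binom{n+l+k}{n}<D\binom{n+l}{n}$. So almost no $l$-jet of a form of degree $2k$ is attained, while the jets of the forms $\Phi_k(f)+\Psi$, with $\Psi$ positive, fill an open set.
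\end{note}

\end{document}
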